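\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,booktabs}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NPSPACE}{\mathsf{NPSPACE}}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\biboptions{numbers,sort&compress}
\begin{document}
\begin{frontmatter}
\title{A short proof of PSPACE-completeness\\ for the Hunters and Rabbit game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hunters and Rabbit game asks whether $k$ shots per round suffice to hit an invisible rabbit walking on a graph. Ben-Ameur and Maddaloni recently showed that this question is PSPACE-complete, even for simple bipartite graphs. We give a shorter proof by a single reduction from clique reconfiguration. The graph is the incidence graph of a set system in which every point is replaced by $k$ copies. It is simple and bipartite by definition, and the rabbit may start anywhere. Correctness rests on one count: $\binom q2$ distinct pairs cover at least $q$ points, and they cover exactly $q$ only if they are all the pairs of a $q$-set.
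\end{abstract}
\end{frontmatter}

\section{Introduction}
In the Hunters and Rabbit game, a rabbit walks unseen on a finite graph $G$, crossing one edge between any two consecutive rounds. In each round, $k$ hunters fire at up to $k$ vertices of their choice. They win if some finite sequence of shots hits the rabbit wherever it starts and however it moves. The least $k$ for which they win is the \emph{hunting number} $h(G)$. This note concerns the complexity of testing $h(G)\leq k$ when both $G$ and $k$ are given.

Britnell and Wildon~\cite{BW} and Haslegrave~\cite{Haslegrave} determined the graphs on which one hunter wins. Abramovskaya, Fomin, Golovach and Pilipczuk~\cite{AFGP} studied the game with several hunters and suggested that the decision problem might be NP-hard or even PSPACE-hard. NP-hardness was established by Ben-Ameur, Gahlawat and Maddaloni~\cite{BGM}. Althoetmar, Schade and Sch\"urenberg~\cite{ASS} gave another proof, and showed that the hunters may need superpolynomially many rounds.

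Ben-Ameur and Maddaloni~\cite{BM} completed the classification.
\begin{theorem}[\cite{BM}]\label{thm:main}
Given a graph $G$ and an integer $k$, it is PSPACE-complete to decide whether $h(G)\leq k$. This remains true for simple bipartite graphs.
\end{theorem}
Their proof, the only earlier one we know of, composes three reductions. The first encodes the intersection problem for inverse automata as a game with restricted initial positions. It uses state, transition and test vertices, seven guard sets and a clique, and its analysis shows that every winning strategy simulates the automata round by round. The other two reductions come from~\cite{BGM}: one lifts the restriction on the initial positions at the cost of adding loops, and the other makes the graph simple and bipartite.

We prove Theorem~\ref{thm:main} by one reduction, from clique reconfiguration. A single counting lemma replaces the analysis of the simulation, and neither transformation from~\cite{BGM} is needed. The only results used without proof are Savitch's theorem and the PSPACE-completeness of clique reconfiguration. We do not revisit the directed and firefighting variants, which are also treated in~\cite{BM}.

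Several ingredients have appeared before. Detecting a clique by counting edges in an incidence graph is the idea of the classical reduction to balanced bicliques; see Johnson~\cite{Johnson}. Otachi and Toyoda~\cite{OT} recently used incidence graphs to reduce clique reconfiguration to biclique reconfiguration. Showing by expansion that a large rabbit territory stays large is a standard lower-bound method; see~\cite{BL,ASS}. Our sets $X,Y,Z$ are modelled on the three cliques of~\cite[Proposition~4.2]{BGM}. Copying vertices, reversing time, and playing a strategy twice on a bipartite graph all occur in~\cite[Section~3]{BGM}.

Section~2 fixes notation, proves the upper bound and states the source problem. Section~3 contains the reduction.

\section{Preliminaries and membership in PSPACE}
For a set $R$ of vertices of $G$, let $N(R)$ be the set of vertices with a neighbor in $R$. A \emph{strategy} for $k$ hunters is a finite sequence $W_1,\ldots,W_L$ of vertex sets, each of size at most $k$. An \emph{escape walk} is a walk $v_1,\ldots,v_L$ with $v_t\notin W_t$ for all $t$, and the strategy is \emph{winning} if it has no escape walk. Equivalently, $R_L=\varnothing$, where the \emph{territories}
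\[
R_1=V(G)\setminus W_1,\qquad R_{t+1}=N(R_t)\setminus W_{t+1}
\]
record the possible positions of a surviving rabbit. The upper bound is standard, and we include it for completeness.

\begin{lemma}\label{lem:space}
The problem of testing $h(G)\leq k$ is in $\PSPACE$.
\end{lemma}
\begin{proof}
If $R_s=R_t$ with $s<t$, rounds $s+1,\ldots,t$ can be deleted without changing the last territory. A shortest winning strategy therefore has at most $2^{|V(G)|}$ rounds. It can be guessed round by round, storing only the current territory, the current shots and a binary counter. Savitch's theorem~\cite{Savitch}, which gives $\NPSPACE=\PSPACE$, completes the proof.
\end{proof}

A \emph{$q$-clique} of a simple graph $F$ is a set of $q$ pairwise adjacent vertices. A $q$-clique $K$ is \emph{reachable} from a $q$-clique $S$ if there are $q$-cliques $S=K_0,K_1,\ldots,K_\ell=K$, where $\ell\geq0$, such that $|K_{j-1}\cap K_j|=q-1$ for $1\leq j\leq\ell$.

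\medskip
\begingroup
\setlength{\fboxsep}{8pt}
\noindent\fbox{%
\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
\textbf{Clique reconfiguration (token jumping).}\smallskip\\
\textbf{Input:} a simple graph $F$, an integer $q$, and two $q$-cliques $S,T$ of $F$.\\[2pt]
\textbf{Question:} is $T$ reachable from $S$?
\end{minipage}}
\endgroup
\medskip

This problem is PSPACE-complete. Kami\'nski, Medvedev and Milani\v c~\cite{KMM} prove this for independent sets, which is the same problem in the complement of $F$. Ito, Ono and Otachi~\cite[Section~3.3]{IOO} state it for cliques. The result for the equivalent rule of adding and removing vertices goes back to Ito et al.~\cite{Ito}.

\section{PSPACE-completeness}
\subsection{Construction}
Fix an instance $(F,q,S,T)$; from now on, ``reachable'' means reachable from $S$. The answer is always yes when $q\leq1$, so assume $q\geq2$. Add $q+1$ isolated vertices to $F$, which creates no new $q$-clique. Let $V$ be the resulting vertex set, and put
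\[
n=|V|\geq2q+1,\qquad M=\binom n2,\qquad b=(q-1)(n-q),\qquad k=2M+b.
\]

Take three new elements $\infty,d_1,d_2$, and write $V^+=V\cup\{\infty\}$ and $D=\{d_1,d_2\}$. The elements of $V^+\cup D$ are called \emph{points}. To each unordered pair of distinct vertices $u,v\in V$ associate the \emph{block}
\[
e_{uv}=\begin{cases}\{u,v\}&\text{if $uv$ is an edge of $F$},\\
\{u,v,\infty\}&\text{otherwise}.\end{cases}
\]
Let $\E$ be the family of these $M$ blocks. Fix a subset $T'\subset T$ of size $q-1$, and put $Q=V^+\setminus T'$.

The graph $G$ is bipartite with sides $A$ and $B$. Side $A$ consists of $k$ \emph{copies} of each point. For a set $K$ of points, $A(K)$ denotes the set of all their copies. Side $B$ is the disjoint union of $\E$ and three sets $X,Y,Z$, each of size $M$. The edges are given by
\[
N(e)=A(e),\qquad N(x)=A(D),\qquad N(y)=A(Q),\qquad N(z)=A(S\cup D)
\]
for $e\in\E$, $x\in X$, $y\in Y$ and $z\in Z$; see Figure~\ref{fig:construction}.

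\begin{figure}[htbp]
\centering
\begin{tikzpicture}[font=\small,
 box/.style={draw,rounded corners=2pt,fill=black!5,minimum height=8mm,minimum width=13mm}]
\node at (-1.8,2) {side $A$};
\node at (-1.8,0) {side $B$};
\node[box,minimum width=20mm] (D) at (1.25,2) {$A(D)$};
\node[box,minimum width=56mm] (V) at (6.5,2) {$A(V^+)$};
\node[box] (X) at (0,0) {$X$};
\node[box] (Z) at (2.5,0) {$Z$};
\node[box] (E) at (6.5,0) {$\E$};
\node[box] (Y) at (10,0) {$Y$};
\draw[thick] (X)--(D);
\draw[thick] (Z)--(D);
\draw[thick] (Z)--node[right=4pt]{$A(S)$}(4.3,1.6);
\draw[thick,dashed] (E)--node[right]{incidence}(V);
\draw[thick] (Y)--node[right=3pt]{$A(Q)$}(8.8,1.6);
\end{tikzpicture}
\caption{The graph $G$. A solid line is a complete join, restricted on side $A$ to the indicated subset when it carries a label. Each block in $\E$ is adjacent to the copies of its own points.}
\label{fig:construction}
\end{figure}

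Every set of $q-1$ vertices of $V$ meets exactly
\begin{equation}\label{eq:count}
\binom{q-1}2+(q-1)(n-q+1)=b+\binom q2
\end{equation}
blocks. In particular, $b<M$.

Call a set $K\subseteq V^+$ \emph{good} if $|K|>q$ or $K$ is a reachable $q$-clique. The set $S$ is good, and so is $Q$, because $|Q|=n-q+2>q$. The next lemma says that deleting one point and $b$ blocks cannot prevent a good set from spreading to a good set.

\begin{lemma}\label{lem:count}
Let $I$ be obtained from a good set $K$ by deleting at most one point. From the blocks meeting $I$, delete at most $b$, and let $K'$ be the union of those that remain. Then $K'$ is good.
\end{lemma}
\begin{proof}
We first check that every $q$-subset of $V^+$ meets more than $b+\binom q2$ blocks. Write it as $J\cup\{p\}$ with $J\subseteq V$ and $|J|=q-1$. Two of the added isolated vertices, say $u$ and $v$, lie outside $J$, and we may assume $u\neq p$. The block $e_{uv}$ (if $p=\infty$) or $e_{up}$ (if $p\in V$) contains $p$ and misses $J$. Together with~\eqref{eq:count}, this proves the assertion.

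We may assume $|K'|\leq q$. The remaining blocks come from distinct pairs in $K'\cap V$, so there are at most $\binom q2$ of them. Thus $I$ meets at most $b+\binom q2$ blocks, and hence $|I|<q$. Since $K$ is good, it must be a reachable $q$-clique, and $I$ consists of $q-1$ of its vertices.

By~\eqref{eq:count}, at least $\binom q2$ blocks remain. Therefore $K'$ consists of $q$ vertices of $V$, and the blocks of all its pairs remain. None of these blocks contains $\infty$, so $K'$ is a clique. All of them meet $I$, so at most one vertex of $K'$ lies outside $I$. Hence $|K\cap K'|\geq q-1$, and $K'$ is reachable.
\end{proof}

\subsection{Capture and escape}
\begin{proposition}\label{prop:capture}
If $T$ is reachable, then $h(G)\leq k$.
\end{proposition}
\begin{proof}
Let $S=K_0,\ldots,K_\ell=T$ be a sequence of cliques witnessing this. For $1\leq j\leq\ell$, put $I_j=K_{j-1}\cap K_j$. Each block meeting $I_j$ belongs to one of the families
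\[
\E_j=\{e_{uv}:u,v\in K_j,\ u\neq v\},\qquad
\C_j=\{e_{uv}:u\in I_j,\ v\in V\setminus K_j\}.
\]
Here $|\C_j|=b$, and $N(\E_j)=A(K_j)$ because $K_j$ is a clique.

Suppose that the rabbit starts in $B$, and shoot as in Table~\ref{tab:strategy}. No round uses more than $k$ shots. Each entry of the last column follows from the entry for the preceding round by taking neighbors and removing the shots. In round $2\ell+3$, we use that $Y$ has no neighbor in $A(T'\cup D)$. The rabbit is therefore hit within $2\ell+5$ rounds.

A rabbit that starts in $A$ and survives these rounds is in $B$ at round $2\ell+6$. Playing the table a second time catches it too.
\end{proof}

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lll@{}}
\toprule
Round & Shots & A surviving rabbit lies in\\
\midrule
$1$ & $\E\cup Y$ & $X\cup Z$\\
\addlinespace
$2j$ & $A(K_{j-1}\setminus K_j)$ & $A(I_j\cup D)$\\
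$2j+1$ & $\C_j\cup Y\cup Z$ & $\E_j\cup X$\\
\addlinespace
$2\ell+2$ & $A(T\setminus T')$ & $A(T'\cup D)$\\
$2\ell+3$ & $\E\cup Z$ & $X$\\
$2\ell+4$ & $\varnothing$ & $A(D)$\\
$2\ell+5$ & $X\cup Z$ & $\varnothing$\\
\bottomrule
\end{tabular}
\caption{Catching a rabbit that starts in $B$. The index $j$ runs from $1$ to $\ell$.}
\label{tab:strategy}
\end{table}

\begin{proposition}\label{prop:escape}
If $T$ is not reachable, then $h(G)>k$.
\end{proposition}
\begin{proof}
Let $W_1,\ldots,W_L$ be a strategy for $k$ hunters. A winning strategy stays winning when empty rounds are added at either end, so we may assume that $L$ is odd and $W_1=W_L=\varnothing$. We construct an escape walk that is in $B$ at odd rounds.

Call a round $t$ \emph{open} if $t$ is odd and $Y\cup Z\not\subseteq W_t$. For each open round, choose $v_t\in(Y\cup Z)\setminus W_t$. Rounds $1$ and $L$ are open. It is thus enough, for any two consecutive open rounds $s<t$, to find a walk $v_s,v_{s+1},\ldots,v_t$ with $v_i\notin W_i$ for $s<i<t$. These intermediate rounds have two properties.
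\begin{itemize}
\item[(a)] If $i$ is even, at most one point has all its $k$ copies in $W_i$.
\item[(b)] If $i$ is odd, then $Y\cup Z\subseteq W_i$, so $W_i$ contains at most $k-2M=b$ vertices of $\E\cup X$.
\end{itemize}

\emph{Case 1: $v_s,v_t\in Z$.} The rabbit alternates between $A(D)$ and $X$. An unshot vertex is always available by (a) and (b), since $|D|=2$ and $|X|>b$.

\smallskip
\emph{Case 2: $v_t\in Y$.} Put $K_{s+1}=S$ if $v_s\in Z$, and $K_{s+1}=Q$ if $v_s\in Y$. For $i=s+1,s+3,\ldots,t-1$ in turn, let $I_i$ be the set of points of $K_i$ having a copy outside $W_i$. If $i<t-1$, let $K_{i+2}$ be the union of the blocks that meet $I_i$ and do not belong to $W_{i+1}$. By induction on $i$, a rabbit at $v_s$ in round $s$ can survive to any vertex of $A(I_i)\setminus W_i$ in round $i$. By (a), (b) and Lemma~\ref{lem:count}, every $K_i$ is good.

If $I_{t-1}\subseteq T'$, then $|K_{t-1}|\leq q$ by (a). In that case $K_{t-1}$ is a reachable clique with at least $q-1$ vertices in $T$, so $T$ is reachable, contrary to our assumption. Hence $I_{t-1}$ contains a point of $Q$. The rabbit goes to an unshot copy of this point in round $t-1$, and from there to $v_t$.

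\smallskip
\emph{Case 3: $v_s\in Y$ and $v_t\in Z$.} Since $s$ and $t$ are odd, (a) and (b) still hold when the order of the shots $W_s,\ldots,W_t$ is reversed. Case~2 gives a walk from $v_t$ to $v_s$ avoiding the reversed shots, and we read it backwards.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $G$ is simple and bipartite. It has $(n+3)k+4M=O(n^3)$ vertices and can be built in polynomial time. By Propositions~\ref{prop:capture} and~\ref{prop:escape}, $h(G)\leq k$ if and only if $T$ is reachable from $S$. This proves PSPACE-hardness, and Lemma~\ref{lem:space} supplies the upper bound for all graphs.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BW}
J.~R. Britnell, M.~Wildon, Finding a princess in a palace: a pursuit-evasion problem, Electron. J. Combin. 20(1) (2013) P25.

\bibitem{Haslegrave}
J.~Haslegrave, An evasion game on a graph, Discrete Math. 314 (2014) 1--5.

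\bibitem{AFGP}
T.~V. Abramovskaya, F.~V. Fomin, P.~A. Golovach, M.~Pilipczuk, How to hunt an invisible rabbit on a graph, European J. Combin. 52 (2016) 12--26.

\bibitem{BGM}
W.~Ben-Ameur, H.~Gahlawat, A.~Maddaloni, Hunting a rabbit: complexity, approximability and some characterizations, arXiv:2502.15982. Preliminary version in: COCOON 2025, LNCS 15983, Springer.

\bibitem{ASS}
J.~Althoetmar, J.~Schade, T.~Sch\"urenberg, Complexity of firefighting on graphs, arXiv:2505.11082 (2025).

\bibitem{BM}
W.~Ben-Ameur, A.~Maddaloni, PSPACE-completeness of the Hunters and Rabbit game, arXiv:2610.18537 (2026).

\bibitem{Johnson}
D.~S. Johnson, The NP-completeness column: an ongoing guide, J. Algorithms 8 (1987) 438--448.

\bibitem{OT}
Y.~Otachi, E.~Toyoda, Biclique reconfiguration in bipartite graphs, arXiv:2603.17706 (2026).

\bibitem{BL}
A.~Bernshteyn, E.~Lee, Searching for an intruder on graphs and their subdivisions, Electron. J. Combin. 29(3) (2022).

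\bibitem{Savitch}
W.~J. Savitch, Relationships between nondeterministic and deterministic tape complexities, J. Comput. System Sci. 4 (1970) 177--192.

\bibitem{KMM}
M.~Kami\'nski, P.~Medvedev, M.~Milani\v c, Complexity of independent set reconfigurability problems, Theoret. Comput. Sci. 439 (2012) 9--15.

\bibitem{IOO}
T.~Ito, H.~Ono, Y.~Otachi, Reconfiguration of cliques in a graph, in: TAMC 2015, LNCS 9076, Springer, 2015. Section numbers refer to arXiv:1412.3976.

\bibitem{Ito}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, Y.~Uno, On the complexity of reconfiguration problems, Theoret. Comput. Sci. 412 (2011) 1054--1065.
\end{thebibliography}
\end{document}
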